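\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,textwidth=145mm,textheight=215mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\HS}{\mathcal H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diver}{div}

\title[The Dirac spectral gap in the unit sphere]{THE DIRAC SPECTRAL GAP IN THE UNIT SPHERE:\\
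ISOPARAMETRIC SUBMANIFOLDS AND COUNTEREXAMPLES TO THE SPINORIAL YAU CONJECTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ge and Yang showed that the Dirac operator of a minimal isoparametric
hypersurface $M^n\subset S^{n+1}(1)$ has no eigenvalue in $(-n/2,n/2)$.
They conjectured the same for all closed embedded minimal hypersurfaces.
We extend their theorem to isoparametric submanifolds of arbitrary
codimension. In the minimal case we deduce that the first Laplace
eigenvalue is $n$, with only the coordinate functions as eigenfunctions.
We then disprove their conjecture. For $n=2,4,6$ we construct closed
embedded minimal hypersurfaces of $S^{n+1}(1)$ whose Dirac spectra
become dense in $\R$. In particular, the first positive Dirac
eigenvalue can be arbitrarily small.
\end{abstract}
\maketitle

\section{Introduction}

On a closed minimal submanifold $M^n$ of a unit sphere, the coordinate
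functions are eigenfunctions of the nonnegative Laplacian $\Delta_M$
with eigenvalue $n$. Yau \cite[Problem~100]{Yau} conjectured that
\[
 \lambda_1(\Delta_M)=n
\]
whenever $M$ is an embedded hypersurface. Choi and Wang \cite{CW} obtained
the lower bound $n/2$, and Tang and Yan \cite{TY} settled the
isoparametric case. Chen \cite{Chen} has recently treated all embedded
minimal hypersurfaces of constant scalar curvature and determined their
first eigenspace.

Ge and Yang \cite{GY} proposed a route to the conjecture through the
Dirac operator $D_M$ of the induced spin structure. They proved that a
minimal isoparametric hypersurface satisfies
\begin{equation}\label{eq:gap}
 \Spec(D_M)\cap(-n/2,n/2)=\varnothing ,
\end{equation}
which means that B\"ar's extrinsic upper bound \cite{Baer} is attained.
They also proved that \eqref{eq:gap} implies $\lambda_1(\Delta_M)=n$ for
any embedded minimal hypersurface. Their \emph{spinorial Yau conjecture}
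\cite[Conjecture~1.6]{GY} states that \eqref{eq:gap} always holds for
such hypersurfaces.

Zhao \cite{Zhao} found the same implication for surfaces, together with a
description of the first eigenspace, and posed the case $n=2$ of the
conjecture as \cite[Problem~1.5]{Zhao}. The question originates in work of
Ginoux; see \cite[p.~81]{GHR} and \cite[Remark~1.7]{Zhao}. For an
arbitrary embedded minimal hypersurface, the estimate of Hijazi, Montiel,
and Zhang \cite[Theorem~6]{HMZ} shows that $0\notin\Spec(D_M)$, but it
gives no uniform gap.

We show that the theorem of Ge and Yang holds in every codimension, and
that their conjecture is false. All submanifolds below are closed,
connected, and embedded. A submanifold of $S^N(1)$ is
\emph{isoparametric} if its normal bundle is flat and its principal
curvatures along parallel normal fields are constant \cite{Terng}. It then
has a global parallel normal frame, which induces a spin structure.

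\begin{theorem}\label{thm:iso}
Let $M^n\subset S^N(1)$, $n\ge1$, be an isoparametric submanifold of any
codimension, with normalized mean curvature vector $H$. Put
$\Lambda=\frac n2\sqrt{1+|H|^2}$. For the induced spin structure,
\[
 \Spec(D_M)\cap(-\Lambda,\Lambda)=\varnothing,
 \qquad \{-\Lambda,\Lambda\}\subset\Spec(D_M).
\]
\end{theorem}

The case $N=n+1$ is \cite[Theorem~1.1 and Corollary~1.3]{GY}.
Theorem~\ref{thm:iso} also covers the principal orbits of isotropy
representations of symmetric spaces of every rank, among them the flag
manifolds $G/T$ realized as adjoint orbits. It leads to the following
extension of the theorem of Tang and Yan.

\begin{theorem}\label{thm:laplace}
Every minimal isoparametric submanifold $M^n\subset S^N(1)$ has
$\lambda_1(\Delta_M)=n$. The corresponding eigenspace consists of the
restrictions of the linear functions on $\R^{N+1}$.
\end{theorem}

Our principal result is that no part of the gap \eqref{eq:gap} survives
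for general embedded minimal hypersurfaces.

\begin{theorem}\label{thm:counter}
Let $n\in\{2,4,6\}$. There are smooth closed connected embedded minimal
hypersurfaces $M_j\subset S^{n+1}(1)$ such that, for the induced spin
structures,
\[
 \lim_{j\to\infty}\dist\bigl(\lambda,\Spec(D_{M_j})\bigr)=0
 \qquad\text{for every }\lambda\in\R .
\]
In particular, the first positive eigenvalue $\lambda_1^+(D_{M_j})$ tends
to zero, and the number of eigenvalues in $(0,n/2)$ tends to infinity.
\end{theorem}

This disproves \cite[Conjecture~1.6]{GY} and answers
\cite[Problem~1.5]{Zhao} in the negative. It also shows that the
Choi--Wang estimate has no analogue for the Dirac operator, with any
positive constant. The theorem does not decide Yau's conjecture itself.
We obtain no counterexample for odd $n$ or for $n\ge8$, because we use a
Killing field without zeros and the smoothness of area minimizers.

The examples have an explicit limit. Write $n=2k$ and
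$S=S^{n+1}(1)\subset\C\times\C^k$. For an odd integer $q\ge1$, let $X$ be
the Killing field of the flow
\begin{equation}\label{eq:flow}
 \varphi_t(z,w)=(e^{\ii qt}z,e^{\ii t}w),
 \qquad\text{and set}\quad \rho=|X|,\quad \xi=X^\perp\subset TS .
\end{equation}

\begin{theorem}\label{thm:limit}
Let $n\in\{2,4,6\}$ and let $q\ge1$ be odd. For every power $\ell$ of\/ $2$
there is a closed connected embedded minimal hypersurface
$M_{q,\ell}\subset S$ such that the following hold as $\ell\to\infty$.
\begin{enumerate}
\item[(i)] For every continuous function $F$ on the bundle of unoriented
tangent hyperplanes of $S$,
\[
 \frac\pi\ell\int_{M_{q,\ell}}F(x,T_xM_{q,\ell})\,dv
 \longrightarrow\int_S F(x,\xi_x)\,\rho^{-1}\,dv .
\]
\item[(ii)] $\dist(\lambda,\Spec(D_{M_{q,\ell}}))\to0$ uniformly for
$\dfrac n{2q}\le|\lambda|\le q+\dfrac n2-1$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:gap} already fails for $q=3$ and large $\ell$.

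The proofs are arranged as follows. Sections~\ref{sec:leaf} and
\ref{sec:laplace} prove Theorems~\ref{thm:iso} and \ref{thm:laplace}.
Two ideas there are taken from \cite{GY}: estimating the spin connection
on curvature spheres, and reaching the Laplacian by a Fredholm argument
on Clifford-valued forms. We carry them out in the Euclidean Clifford
algebra, which handles all codimensions and multiplicities together, and
we analyze the equality case.

Sections~\ref{sec:lens} and \ref{sec:spectrum} are independent of those
two sections. In Section~\ref{sec:lens} we lift one-sided area minimizers
from lens spaces. One-sided surfaces in lens spaces are classical
\cite{BW}, and lifting from lens spaces is used to construct minimal
surfaces in \cite{BK,Ketover}. What we need in addition is that the
minimizers become perpendicular to $X$ as the lens spaces collapse. In
Section~\ref{sec:spectrum} we study the limiting Dirac operator along
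$\xi$. Horizontal Dirac operators are known not to be hypoelliptic
\cite{Hasselmann}. We exploit this degeneracy by concentrating spinors
with CR functions, which produces a whole interval of approximate
eigenvalues.

\section{Preliminaries}\label{sec:prelim}

Let $x:M^n\hookrightarrow S^N(1)\subset\R^{N+1}$ be the inclusion. We
write $\partial$ for Euclidean differentiation, $\II$ for the Euclidean
second fundamental form, and $A_\zeta$ for the shape operator of a normal
vector $\zeta$. With $h=\tr\II$, we have
\begin{equation}\label{eq:gauss}
 h=n(H-x),\qquad |h|^2=n^2(1+|H|^2),\qquad \Scal_M=|h|^2-|\II|^2 .
\end{equation}
The symbols $\norm{\cdot}$ and $(\cdot,\cdot)$ denote the $L^2$ norm and
inner product.

Let $\Cl$ be the real Clifford algebra of $\R^{N+1}$, with $v^2=-|v|^2$
and with the standard monomials declared orthonormal. It acts on
$\Sp=\Cl\otimes\C$ from the left, and vectors act by skew-Hermitian maps.
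For a local orthonormal frame $e_1,\dots,e_n$ of $TM$, define on
$C^\infty(M,\Sp)$
\begin{equation}\label{eq:connection}
 \nabla^\Sigma_Y=\partial_Y-\Theta_Y,\qquad
 \Theta_Y=\frac12\sum_a e_a\,\II(Y,e_a),
\end{equation}
\begin{equation}\label{eq:D}
 \D=\sum_a e_a\nabla^\Sigma_{e_a}=\sum_a e_a\partial_{e_a}+\frac12h .
\end{equation}
This is the spinorial Gauss formula, and $\D$ is the self-adjoint Dirac
operator twisted by normal spinors \cite{Baer}. One has
$[\Theta_Y,Z]=\II(Y,Z)$ for tangent $Z$ and $[\Theta_Y,\zeta]=-A_\zeta Y$
for normal $\zeta$. Hence every parallel normal field, in particular $x$,
commutes with $\nabla^\Sigma$ and anticommutes with $\D$.

Suppose that the normal bundle has a global parallel orthonormal frame,
as it does for hypersurfaces of the sphere. This frame reduces the spin
structure of $\R^{N+1}$ to the induced spin structure of $M$. Decompose
$\Sp$ into irreducible modules over the Clifford algebra of $\R^n$. Then
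$(M\times\Sp,\nabla^\Sigma)$ becomes an orthogonal sum of copies of the
spinor bundle of $M$, and
\begin{equation}\label{eq:split}
 \D=(\pm D_M)\oplus\dots\oplus(\pm D_M).
\end{equation}
For even $n$ the spectrum of $D_M$ is symmetric about zero, so
$\Spec(\D)=\Spec(D_M)$. Under the same assumption on the normal bundle,
the Schr\"odinger--Lichnerowicz formula \cite{LM} gives, for every $n$,
\begin{equation}\label{eq:SL}
 \norm{\D\psi}^2=\norm{\nabla^\Sigma\psi}^2
 +\frac14\int_M\bigl(|h|^2-|\II|^2\bigr)|\psi|^2\,dv .
\end{equation}

For the sphere itself, \eqref{eq:connection} is
$\bar\nabla_Y=\partial_Y+\frac12Yx$. We use $\bar\nabla$ for its
Levi--Civita connection as well. Given $\Phi\in C^\infty(S^N,\Sp)$ and an
$n$-plane $P\subset T_xS^N$ with orthonormal basis $(e_a)$, put
\[
 \D_P\Phi=\sum_a e_a\bar\nabla_{e_a}\Phi
 =\sum_a e_a\partial_{e_a}\Phi-\frac n2x\Phi .
\]
This is a continuous function of $(x,P)$. If $M$ is minimal, then $h=-nx$,
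and therefore
\begin{equation}\label{eq:restriction}
 \D(\Phi|_M)(x)=\D_{T_xM}\Phi .
\end{equation}

We shall use the following structure theorem of Terng \cite{Terng}; see
also \cite[Chapter~6]{PT}. A closed isoparametric submanifold has trivial
normal holonomy. There are distinct nonzero parallel normal fields
$\eta_1,\dots,\eta_g$ and an orthogonal splitting
$TM=E_1\oplus\dots\oplus E_g$ such that
\begin{equation}\label{eq:normals}
 \II(Y,Z)=\ip YZ\eta_i\qquad(Y\in E_i,\ Z\in TM).
\end{equation}
Each $E_i$ is integrable. Its leaf through $x$ is a round sphere of
dimension $m_i=\operatorname{rank}E_i$ with center $x+\eta_i/|\eta_i|^2$,
and it is totally geodesic in $M$. It follows that $h=\sum m_i\eta_i$ is
parallel and that $|\II|^2=\sum m_i|\eta_i|^2$ is constant.

\section{Leafwise estimates in arbitrary codimension}\label{sec:leaf}

In this section $M$ is isoparametric.

\begin{lemma}\label{lem:leaf}
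Let $L$ be a leaf of $E_i$. Every $\psi\in C^\infty(L,\Sp)$ satisfies
\[
 \int_L|\nabla^\Sigma_{E_i}\psi|^2\,dv
 \ge\frac{m_i|\eta_i|^2}4\int_L|\psi|^2\,dv .
\]
If equality holds, there is a constant $\phi\in\Sp$ with
$\partial_Y\psi=Y\phi$ for all $Y\in TL$.
\end{lemma}

\begin{proof}
Put $m=m_i$ and $r=|\eta_i|^{-1}$. Let $y=\sum_{a=0}^m y_a\epsilon_a$ be
the position vector from the center of $L$, in an orthonormal basis of the
$(m+1)$-plane of $L$. Then $\eta_i=-y/r^2$, so
$\nabla^\Sigma_Y=\partial_Y+\frac1{2r^2}Yy$ for $Y\in TL$. Expanding the
square gives
\begin{equation}\label{eq:defect}
 r^2\int_L|\nabla^\Sigma_{E_i}\psi|^2\,dv-\frac m4\int_L|\psi|^2\,dv
 =\int_L\ip{(r^2\Delta_L+\Gamma)\psi}{\psi}\,dv ,
\end{equation}
where, for an orthonormal frame $(e_a)$ of $TL$,
\[
 \Gamma=\sum_{a=1}^m y\,e_a\partial_{e_a}
 =\sum_{a<b}\epsilon_a\epsilon_b(y_a\partial_b-y_b\partial_a).
\]
The second expression shows that $\Gamma$ is symmetric and preserves the
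$\Sp$-valued harmonic homogeneous polynomials of each degree $j$.

Let $\delta_0=\sum_a\epsilon_a\partial_a$ and $Q=y\delta_0$. In degree $j$
we have $\Gamma=j+Q$. The identity
$\delta_0y+y\delta_0=-(m+1)-2\sum_a y_a\partial_a$ gives
$Q^2=-(m+2j-1)Q$ on harmonic polynomials of degree $j$. On these
polynomials $r^2\Delta_L=j(j+m-1)$. So for $j\ge1$ the operator
$r^2\Delta_L+\Gamma$ equals $j(j+m)$ on the kernel of $Q$ and
$(j-1)(j+m-1)$ on its image. For $j=0$ it vanishes.

Thus \eqref{eq:defect} is nonnegative. It vanishes only if
$\psi=\phi_0+y\phi$ with $\phi_0$ and $\phi$ constant.
\end{proof}

\begin{proposition}\label{prop:global}
Every $\psi\in C^\infty(M,\Sp)$ satisfies
\[
 \norm{\nabla^\Sigma\psi}^2\ge\tfrac14|\II|^2\norm\psi^2,
 \qquad \norm{\D\psi}^2\ge\tfrac14|h|^2\norm\psi^2 .
\]
Equality in either estimate forces equality in Lemma~\ref{lem:leaf} on
every leaf of every $E_i$.
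\end{proposition}

\begin{proof}
Fix $i$. As the $\eta_j$ are distinct and nonzero, there is a parallel
normal field $\zeta$ with $\ip\zeta{\eta_i}=1$ and
$\ip\zeta{\eta_j}\ne1$ for $j\ne i$. The differential of $F=x+\zeta$ is
multiplication by the constant $1-\ip\zeta{\eta_j}$ on $E_j$. Hence $F$
has constant rank $n-m_i$, and its fibers are finite unions of leaves of
$E_i$. The product $J$ of its nonzero singular values is a positive
constant.

The coarea formula for maps of constant rank \cite[Lemma~4.1]{GY} reads
\[
 J\int_Mf\,dv=\int_{F(M)}\Bigl(\int_{F^{-1}(y)}f\,dv\Bigr)d\HS^{n-m_i}(y).
\]
Apply it to $f=|\nabla^\Sigma_{E_i}\psi|^2-\frac14m_i|\eta_i|^2|\psi|^2$
and use Lemma~\ref{lem:leaf}. Summing over $i$ gives the first estimate,
which is equivalent to the second by \eqref{eq:SL}.

In the case of equality, $\int_Lf\,dv$ vanishes for a set of leaves with
dense union. This integral depends continuously on $L$, so it vanishes
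for all leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We have $\Lambda=|h|/2$. Proposition~\ref{prop:global} and
\eqref{eq:split} therefore exclude eigenvalues in $(-\Lambda,\Lambda)$.

Put $\hat h=h/|h|$ and let $\phi\in\Sp$ be constant. Then
$\D\phi=\Lambda\hat h\phi$ by \eqref{eq:D}. Since $\hat h$ anticommutes
with $\D$, also $\D(\hat h\phi)=\Lambda\phi$. Consequently
\[
 \D(1\pm\hat h)\phi=\pm\Lambda(1\pm\hat h)\phi .
\]
The elements $1\pm\hat h$ are invertible, so for each sign these
eigensections span every fiber. They project nontrivially to each summand
in \eqref{eq:split}, and both $\Lambda$ and $-\Lambda$ are eigenvalues of
$D_M$.
\end{proof}

\section{From the Dirac spectral gap to the first Laplace eigenspace}
\label{sec:laplace}

Let $M^n\subset S^N(1)$ be any minimal submanifold, and let $\mathcal N$
be its normal bundle in the sphere. The first assertion below extends
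\cite[Theorem~1.4]{GY} to arbitrary codimension.

\begin{proposition}\label{prop:transfer}
Assume that $\norm{\D\psi}\ge\frac n2\norm\psi$ for all
$\psi\in C^\infty(M,\Sp)$. Then $\lambda_1(\Delta_M)=n$. If moreover
$n\ge3$ and $u$ is a real function with $\Delta_Mu=nu$, there is a smooth
map $V:M\to\R^{N+1}$ such that $\ip Vx=u$ and $dV$ is a symmetric
trace-free endomorphism of $TM$.
\end{proposition}

\begin{proof}
Let $\mathcal A\subset M\times\Cl$ be the bundle of subalgebras generated
by $TM\oplus\mathcal N$. Then
$M\times\Cl=\mathcal A\oplus\mathcal Ax$ orthogonally, and
$\mathcal A\cong\Lambda TM\otimes\Lambda\mathcal N$ is bigraded. The
Levi--Civita and normal connections induce a connection $\nabla$ on
$\mathcal A$ that preserves the bidegree. For a section $\alpha$ of
$\mathcal A$, let $\alpha_p$ be its part of tangential degree $p$.

Choose a local orthonormal frame $(\nu_\beta)$ of $\mathcal N$, with shape
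operators $A_\beta$. Then
\[
 \partial_Y\alpha=\nabla_Y\alpha+[\Theta_Y,\alpha],\qquad
 \Theta_Y=\frac12\sum_\beta(A_\beta Y)\nu_\beta-\frac12Yx .
\]
Hence $\D\alpha=\mathcal L\alpha+(\mathsf B\alpha)x$, where
\[
 \mathcal L=\sum_ae_a\nabla_{e_a}+\mathsf K,\quad
 \mathsf K\alpha=-\frac12\sum_{a,\beta}e_a\alpha(A_\beta e_a)\nu_\beta,
 \quad \mathsf B\alpha=\frac12\sum_ae_a\alpha e_a .
\]
The operator $\mathcal L$ is elliptic. It is self-adjoint because it is
the compression of $\D$ to $\mathcal A$. In bidegree $(p,p')$, the map
$\mathsf B$ is multiplication by $(-1)^{p+p'}(p-\frac n2)$. Diagonalizing
each $A_\beta$ shows that $\mathsf K$ preserves the tangential degree.
Since $\tr A_\beta=0$, it vanishes in tangential degree zero, and
$\mathsf KY=\sum_\beta(A_\beta Y)\nu_\beta$ for $Y\in TM$.

Let $Z$ be the component of $\alpha$ in $TM$. The scalar part of
$\mathcal L\alpha$ is $-\diver Z$. For a real function $u$, formula
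\eqref{eq:D} gives $\D(ux)=(\nabla u)x-\frac n2u$, so that
\[
 \D(\alpha+ux)=\bigl(\mathcal L\alpha-\tfrac n2u\bigr)
 +(\mathsf B\alpha+\nabla u)x .
\]
In the squared norm, the cross terms are $-n(Z,\nabla u)$ and
$(n-2)(Z,\nabla u)$. The hypothesis applied to $\alpha+ux$ thus becomes
\begin{equation}\label{eq:form}
 \norm{\mathcal L\alpha}^2-\sum_{p=0}^np(n-p)\norm{\alpha_p}^2
 +\norm{\nabla u}^2-2(Z,\nabla u)\ge0 .
\end{equation}

Suppose that $\mathcal L\alpha=0$. If $n\ge2$, then \eqref{eq:form} with
$u=0$ gives $\alpha_1=0$. If $n=1$, then $\mathsf K=0$. In both cases the
$TM$-component of $\mathcal L\alpha=0$ is $da+\delta b=0$, where $a$ and
$b$ are the parts of $\alpha$ of bidegrees $(0,0)$ and $(2,0)$. Exact and
coexact forms are orthogonal, so $a$ is constant. Every function of mean
zero is therefore orthogonal to $\ker\mathcal L$.

Now let $\Delta_Mu=\mu u$ with $\mu>0$ and $u\ne0$. By the Fredholm
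alternative, there is a smooth $\alpha$ with $\mathcal L\alpha=\mu u$.
Then $-\diver Z=\mu u$, whence
\[
 (Z,\nabla u)=\norm{\nabla u}^2=\mu\norm u^2,\qquad
 \norm{\alpha_1}^2=\norm{\alpha_1-\nabla u}^2+\mu\norm u^2 .
\]
Inserting these identities in \eqref{eq:form}, we obtain
\begin{equation}\label{eq:remainder}
 \mu(\mu-n)\norm u^2\ge(n-1)\norm{\alpha_1-\nabla u}^2
 +\sum_{p=2}^{n-1}p(n-p)\norm{\alpha_p}^2 .
\end{equation}
Thus $\mu\ge n$, and the coordinate functions attain this value.

Finally, let $\mu=n\ge3$. Then \eqref{eq:remainder} gives
$\alpha_1=\nabla u$ and $\alpha_2=0$. Let $\zeta$ be the component of
$\alpha$ in $\mathcal N$. The part of $\mathcal L\alpha=nu$ of bidegree
$(1,1)$ says that
\[
 \nabla^\perp_Y\zeta+\sum_\beta\ip{A_\beta Y}{\nabla u}\nu_\beta=0
 \qquad(Y\in TM).
\]
Consequently $V=\nabla u+\zeta+ux$ satisfies
$dV=\nabla^2u+u\,\mathrm{Id}-A_\zeta$. This endomorphism is symmetric,
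and its trace is $-\Delta_Mu+nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
Propositions~\ref{prop:global} and \ref{prop:transfer} give
$\lambda_1(\Delta_M)=n$. It remains to identify the eigenspace.

Parallel normal fields orthogonal to all the $\eta_i$ are constant, and
$\int_Mx\,dv=0$. Hence $M$ lies in a linear subspace of dimension at most
$n+g$. For $n\le2$ it follows that $M$ is a great sphere or the Clifford
torus, where the assertion is classical.

Let $n\ge3$ and $\Delta_Mu=nu$. Take $V$ from
Proposition~\ref{prop:transfer} and put $C=dV$. Since
$\sum_ae_a\,Ce_a=-\tr C=0$, we have $\D V=-\frac n2xV$. So $V$ gives
equality in Proposition~\ref{prop:global}. By Lemma~\ref{lem:leaf}, on
each leaf $L$ of $E_i$ the element
\[
 \phi=-Y\,CY=\ip Y{CY}-Y\wedge CY
\]
is the same for all unit vectors $Y\in TL$. If its bivector part were
nonzero, it would define a fixed $2$-plane lying between $T_xL$ and $T_xM$
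for every $x\in L$. This is impossible, because the tangent spaces of $L$
together span a space containing the normal vector $\eta_i(x)$. Therefore
$C=c_i\,\mathrm{Id}$ on $E_i$, with $c_i$ constant along the leaves of
$E_i$.

The tangential part of $d(dV)=0$ is $(\nabla_YC)Z=(\nabla_ZC)Y$. Take a
local unit section $Y$ of $E_i$ and $Z\in E_j$ with $j\ne i$. Since
$\nabla_YY\in E_i$,
\[
 Z(c_i)=\ip{(\nabla_ZC)Y}Y=\ip Z{(\nabla_YC)Y}=0 .
\]
Thus all $c_i$ are constant. Computing along the totally geodesic leaves,
we find, for every parallel normal field $\zeta$,
\[
 \Delta_MV=-\sum_im_ic_i\eta_i,\qquad
 \Delta_M\zeta=\sum_im_i\ip\zeta{\eta_i}\eta_i .
\]
The second expression takes every value in the span of the $\eta_i$. We
may therefore choose $\zeta$ so that $V-\zeta$ is harmonic, hence equal to
a constant vector $v$. Then $u=\ip vx+\ip\zeta x$. The last term is
constant, and it vanishes because $u$ and $\ip vx$ have mean zero.
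\end{proof}

\section{Minimal hypersurfaces from collapsing lens spaces}\label{sec:lens}

From now on $n=2k\in\{2,4,6\}$, the odd integer $q$ is fixed, and we use
the notation \eqref{eq:flow}. The function $\rho$ is invariant under the
flow and satisfies $1\le\rho\le q$. Set
\[
 T=X/\rho,\qquad \mathcal V=\int_S\rho^{-1}\,dv .
\]
Let $\ell$ be a power of $2$ and put $\gamma=\varphi_{\pi/\ell}$. As $q$
is prime to $2\ell$, the isometry $\gamma$ generates a free action of
$\Z_{2\ell}$ on $S$. Let $\mathcal C_\ell$ be the class of sets
$\Omega\subset S$ of finite perimeter such that
\begin{equation}\label{eq:swap}
 \gamma(\Omega)=S\setminus\Omega\quad\text{up to a null set}.
\end{equation}

\begin{lemma}\label{lem:competitor}
Each $\mathcal C_\ell$ is nonempty, and
\[
 \limsup_{\ell\to\infty}\ \frac\pi\ell
 \inf_{\Omega\in\mathcal C_\ell}\Per(\Omega)\le\mathcal V .
\]
\end{lemma}

\begin{proof}
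Fix $\varepsilon>0$. The circle $\{w=0\}$ is $\HS^n$-null. We can thus
choose a thin invariant tube $B_0=\{|w|<\delta\}$ around it with
\[
 \HS^n\bigl(B_0\cap\{\operatorname{Im}w_1=0\}\bigr)<\varepsilon .
\]

The group $\R/2\pi\Z$ acts freely outside this circle. For $p\notin B_0$
and small $r$, the map $(t,v)\mapsto\varphi_t(\exp_pv)$ therefore embeds
$\R/2\pi\Z\times\{v\in\xi_p:|v|\le r\}$ as a closed invariant tube. Let
$\theta$ be the coordinate $t$ on this tube. Then
$\theta\circ\varphi_t=\theta+t$, and $d\theta$ vanishes on $\xi_p$. The
invariant function $\rho|d\theta|$ thus equals $1$ at $p$. After shrinking
$r$, it is at most $1+\varepsilon$ on the whole tube.

Cover $S\setminus B_0$ by the interiors $B_1,\dots,B_m$ of finitely many
such tubes, with functions $\theta_1,\dots,\theta_m$. The invariant open
sets $U_j=B_j\setminus\bigcup_{i<j}\overline{B_i}$, $0\le j\le m$, are
disjoint and cover $S\setminus\bigcup_j\partial B_j$. None of these
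choices depends on $\ell$. Define
\[
 \Omega=\bigl(U_0\cap\{\operatorname{Im}w_1^\ell>0\}\bigr)\cup
 \bigcup_{j=1}^m\bigl(U_j\cap\{\sin(\ell\theta_j)>0\}\bigr).
\]
Both $w_1^\ell$ and $\sin(\ell\theta_j)$ change sign under $\gamma$, so
\eqref{eq:swap} holds.

The set $U_0\cap\{\operatorname{Im}w_1^\ell=0\}$ consists of $\ell$ images
of $B_0\cap\{\operatorname{Im}w_1=0\}$ under the flow. For $j\ge1$, the
level sets of $\theta_j$ in $U_j$ are congruent under the flow. By the
coarea formula, each has measure $\frac1{2\pi}\int_{U_j}|d\theta_j|\,dv$,
and $\sin(\ell\theta_j)$ vanishes on exactly $2\ell$ of them. The
perimeter of an open set is at most the $\HS^n$-measure of its boundary
\cite[Proposition~3.62]{AFP}. Hence
\[
 \Per(\Omega)\le\ell\varepsilon+\frac\ell\pi(1+\varepsilon)\mathcal V
 +\sum_{j=0}^m\HS^n(\partial B_j).
\]
Multiply by $\pi/\ell$, let $\ell\to\infty$, and then let
$\varepsilon\to0$.
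\end{proof}

We use the regularity theorem for minimizing boundaries
\cite[Theorem~37.7]{Simon} in the following form. If a set locally
minimizes perimeter in a smooth Riemannian manifold of dimension at most
seven, then its perimeter measure is the volume measure of a smooth
properly embedded minimal hypersurface.

\begin{proposition}\label{prop:existence}
There is a closed connected embedded minimal hypersurface
$M_{q,\ell}\subset S$ with
$\Vol(M_{q,\ell})=\inf_{\mathcal C_\ell}\Per$. It meets the arc
$\{\varphi_{-t}(y):0\le t\le\pi/\ell\}$ for every $y\in S$.
\end{proposition}

\begin{proof}
Condition \eqref{eq:swap} is closed under $L^1$ convergence. Compactness
in $BV$ and lower semicontinuity give a minimizer
$\Omega\in\mathcal C_\ell$.

Since the action is free, each point of $S$ lies in a ball $B$ whose
$2\ell$ translates have disjoint closures. A compactly supported
modification of $\Omega$ in $B$ can be copied to each $\gamma^j(B)$, taking
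complements when $j$ is odd. The result belongs to $\mathcal C_\ell$, and
the total change of perimeter is $2\ell$ times the change in $B$. Thus
$\Omega$ minimizes perimeter in $B$.

The support $M_{q,\ell}$ of the perimeter measure is therefore a smooth
closed embedded minimal hypersurface of volume $\Per(\Omega)$. It is
nonempty because $\Omega$ has half the volume of $S$. It is connected
because any two closed minimal hypersurfaces of $S$ intersect
\cite{Frankel}.

By \eqref{eq:swap}, $M_{q,\ell}$ is $\gamma$-invariant. On its complement
the characteristic function of $\Omega$ has a locally constant
representative, which takes different values at $y$ and $\gamma^{-1}(y)$.
The arc joining these two points must therefore meet $M_{q,\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}\,\textup{(i)}]
Write $M=M_{q,\ell}$, let $\nu$ be a unit normal, and put
$\omega=|\ip T\nu|\le1$. The map
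\[
 M\times[0,\pi/\ell]\longrightarrow S,\qquad(x,t)\longmapsto\varphi_t(x),
\]
has Jacobian $|\ip X\nu|=\rho\,\omega$. Let $\mathfrak n_\ell(y)$ be the
number of preimages of $y$. Proposition~\ref{prop:existence} gives
$\mathfrak n_\ell\ge1$. Since $\rho$ is invariant, the area formula
yields, for continuous $f$,
\begin{equation}\label{eq:area}
 \int_0^{\pi/\ell}\!\!\int_M(f\circ\varphi_t)\,\omega\,dv\,dt
 =\int_Sf\,\mathfrak n_\ell\,\rho^{-1}\,dv .
\end{equation}
Taking $f=1$ and using Lemma~\ref{lem:competitor}, we get
\[
 \mathcal V\le\int_S\mathfrak n_\ell\,\rho^{-1}\,dv
 =\frac\pi\ell\int_M\omega\,dv
 \le\frac\pi\ell\Vol(M)\le\mathcal V+o(1).
\]
Consequently
\begin{equation}\label{eq:small}
 \int_S|\mathfrak n_\ell-1|\,\rho^{-1}\,dv\to0,\qquad
 \frac\pi\ell\int_M(1-\omega)\,dv\to0 .
\end{equation}

Given $F$, set $f(x)=F(x,\xi_x)$. By \eqref{eq:area}, the first limit in
\eqref{eq:small}, and the uniform continuity of $f$,
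\[
 \frac\pi\ell\int_Mf\omega\,dv\longrightarrow\int_Sf\rho^{-1}\,dv .
\]
A hyperplane has $\omega=1$ only if it equals $\xi_x$. By compactness, for
each $\varepsilon>0$ there is thus a constant $C_\varepsilon$, independent
of $\ell$, with
\[
 |F(x,T_xM)-f(x)\omega(x)|\le\varepsilon+C_\varepsilon(1-\omega(x)).
\]
The second limit in \eqref{eq:small} now gives the assertion.
\end{proof}

\section{The limit operator and the Dirac spectrum}\label{sec:spectrum}

In view of \eqref{eq:restriction}, it remains to construct approximate
eigenspinors of $\D_\xi$. We work on the open set of points
\[
 x=(\hat z\cos s,\hat w\sin s),\qquad
 |\hat z|=|\hat w|=1,\quad 0<s<\frac\pi2 ,
\]
where $\rho^2=q^2\cos^2s+\sin^2s$. Let $I$ denote the complex structure of
$\C\times\C^k=\R^{n+2}$, so as to distinguish it from the scalar $\ii$
acting on $\Sp$. Put
\[
 e_1=\partial_s,\quad f_1=I(\hat z,0),\quad f_2=I(0,\hat w),\quad
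 W=\{(0,v):v\perp\hat w,\,I\hat w\}.
\]
Define $\chi(s)\in(0,\pi/2)$ by $\cos\chi=q\rho^{-1}\cos s$ and
$\sin\chi=\rho^{-1}\sin s$. Then $\chi'=q/\rho^2$, and
\begin{align*}
 Ix&=\cos s\,f_1+\sin s\,f_2, & Ie_1&=-\sin s\,f_1+\cos s\,f_2,\\
 T&=\cos\chi\,f_1+\sin\chi\,f_2, & e_2&:=-\sin\chi\,f_1+\cos\chi\,f_2 .
\end{align*}
Thus $(T,e_2)$ arises from $(Ix,Ie_1)$ by a rotation through the angle
$\vartheta=\chi-s$. Choose a local orthonormal frame $e_3,\dots,e_n$ of
$W$ with $e_{2j}=Ie_{2j-1}$ for $j\ge2$. Then $e_1,\dots,e_n$ is an
orthonormal frame of $\xi$. Finally, set
\begin{equation}\label{eq:tau}
 \tau(s)=\frac q{\rho^2}+\frac{k-1}\rho .
\end{equation}
This function maps $[0,\pi/2]$ onto $[k/q,\,q+k-1]$.

\begin{lemma}\label{lem:sigma}
On $\{0<s<\pi/2\}$ there is a smooth $\Sp$-valued function $\sigma$ of
unit length such that
\begin{align}
 e_{2j}\,\sigma&=\ii\,e_{2j-1}\,\sigma\qquad(1\le j\le k),\label{eq:pure}\\
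 \D_\xi\sigma&=-\tau(s)\,\sigma+G(s)\,e_1\sigma\label{eq:Dsigma}
\end{align}
for some smooth real function $G$. The products here are Clifford
products.
\end{lemma}

\begin{proof}
Let $\epsilon_0,\dots,\epsilon_k$ be a unitary basis of $\C\times\C^k$.
The elements $I\epsilon_j-\ii\epsilon_j$ of $\Sp$ are linearly
independent, anticommute, and have square zero. Their product $\phi$ is
nonzero and satisfies $(Iv)\phi=\ii v\phi$ for all $v\in\R^{n+2}$. Put
$\kappa=(1+x)\phi$, and scale $\phi$ so that $|\kappa|=1$. The Clifford
relations give
\begin{equation}\label{eq:kappa}
 (Ix)\kappa=\ii\kappa,\qquad
 (IY)\kappa=\ii Y\kappa\quad(Y\perp x,Ix).
\end{equation}
Moreover, for every $Y\in TS$,
\begin{equation}\label{eq:killing}
 \bar\nabla_Y\kappa=\tfrac12(1+x)Yx\phi=\tfrac12Y\kappa .
\end{equation}
Since $f_1f_2=(Ix)(Ie_1)=Te_2$, it follows from \eqref{eq:kappa} that
$f_1f_2\kappa=e_1\kappa$. Define
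\[
 R=\cos\tfrac\vartheta2+\sin\tfrac\vartheta2\,f_1f_2,\qquad
 \sigma=R\kappa=\cos\tfrac\vartheta2\,\kappa+\sin\tfrac\vartheta2\,e_1\kappa .
\]
The element $R$ acts unitarily, commutes with $e_1$ and with $W$, and
satisfies $R(Ie_1)R^{-1}=e_2$. Hence \eqref{eq:kappa} implies
\eqref{eq:pure}.

The level sets of $s$ are the products $S^1(\cos s)\times S^{n-1}(\sin s)$.
The symmetric endomorphism $\mathcal S=\bar\nabla e_1$ therefore equals
$0$ on $e_1$, $-\tan s$ on $f_1$, and $\cot s$ on $\R f_2\oplus W$. In
particular,
\[
 \mathcal Se_2=b\,e_2+\chi'\,T,\qquad
 b=\cos^2\!\chi\,\cot s-\sin^2\!\chi\,\tan s .
\]
Using \eqref{eq:killing}, $e_2T\kappa=-e_1\kappa$, and
$\sum_ae_ae_1e_a=(2k-2)e_1$, we obtain
\begin{align*}
 \D_\xi\kappa&=-k\kappa,\\
 \D_\xi(e_1\kappa)&=\sum_ae_a(\mathcal Se_a)\kappa
   +\frac12\sum_ae_ae_1e_a\kappa\\
 &=-\bigl(b+(2k-2)\cot s\bigr)\kappa+(k-1-\chi')\,e_1\kappa .
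\end{align*}
Differentiating the two coefficients in $\sigma$ contributes
$-\frac12\vartheta'\sigma$ to $\D_\xi\sigma$. We also have
\[
 \kappa=\cos\tfrac\vartheta2\,\sigma-\sin\tfrac\vartheta2\,e_1\sigma,\qquad
 e_1\kappa=\sin\tfrac\vartheta2\,\sigma+\cos\tfrac\vartheta2\,e_1\sigma .
\]
So $\D_\xi\sigma$ is a combination of $\sigma$ and $e_1\sigma$ whose
coefficients are real functions of $s$. The coefficient of $\sigma$ is
\begin{align*}
 &-\frac{\chi'-1}2-k\cos^2\tfrac\vartheta2
  -\frac{b+(2k-2)\cot s}2\sin\vartheta
  +(k-1-\chi')\sin^2\tfrac\vartheta2\\
 &\quad=-\chi'-(k-1)(\cos\vartheta+\cot s\,\sin\vartheta)
  +\tfrac12\bigl(\chi'\cos\vartheta-b\sin\vartheta-\cos\vartheta\bigr).
\end{align*}
Here $\cos\vartheta+\cot s\,\sin\vartheta=\sin\chi/\sin s=1/\rho$. The last
bracket vanishes. Indeed, $Ix=\cos\vartheta\,T-\sin\vartheta\,e_2$ and
$\mathcal S(Ix)=Ie_1$, so
\[
 \chi'\cos\vartheta-b\sin\vartheta=\ip{\mathcal Se_2}{Ix}
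 =\ip{e_2}{Ie_1}=\cos\vartheta .
\]
The coefficient is thus $-\tau$, which proves \eqref{eq:Dsigma}.
\end{proof}

\begin{proposition}\label{prop:quasimode}
Let $s_0\in(0,\pi/2)$ with $\tan^2s_0$ rational, and let $\varepsilon>0$.
There is a nonzero $\Phi\in C^\infty(S,\Sp)$ such that
\[
 \int_S|\D_\xi\Phi+\tau(s_0)\Phi|^2\rho^{-1}\,dv
 <\varepsilon^2\int_S|\Phi|^2\rho^{-1}\,dv .
\]
\end{proposition}

\begin{proof}
Choose positive integers $a_1,a_2$ with $\tan^2s_0=qa_2/a_1$, and define
\[
 U(s)=\int_{s_0}^s\frac{qa_2\cot t-a_1\tan t}{\rho(t)}\,dt,\qquad
 Z=e^{U(s)}\,\hat z^{\,a_1}\hat w_1^{\,a_2}.
\]
Then $U(s_0)=0$, and $U<0$ elsewhere. We have
\[
 dZ(e_1)=U'Z,\qquad dZ(f_1)=\frac{\ii a_1}{\cos s}Z,\qquad
 dZ(f_2)=\frac{\ii a_2}{\sin s}Z,
\]
so that $dZ(e_2)=\ii U'Z$. On $W$ the form $dZ$ is complex linear. Thus
$dZ(e_{2j})=\ii\,dZ(e_{2j-1})$ for all $j$, and \eqref{eq:pure} gives
\begin{equation}\label{eq:CR}
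 \sum_{a=1}^ndZ(e_a)\,e_a\sigma=0 .
\end{equation}

Fix a real $u\in C_c^\infty(0,\pi/2)$ with $u(s_0)=1$ and
$u'(s_0)=-G(s_0)$. For an integer $m\ge1$, let $\Phi_m=Z^mu(s)\sigma$,
extended by zero to $S$. By \eqref{eq:Dsigma} and \eqref{eq:CR},
\[
 \D_\xi\Phi_m+\tau(s_0)\Phi_m
 =Z^m\bigl((\tau(s_0)-\tau)u\,\sigma+(u'+Gu)\,e_1\sigma\bigr).
\]
The squared length of the right side is $|Z|^{2m}\beta(s)$, where
\[
 \beta=(\tau-\tau(s_0))^2u^2+(u'+Gu)^2 .
\]
This function is continuous, has compact support in $(0,\pi/2)$, and
vanishes at $s_0$.

The measure $\rho^{-1}dv$ is the product of
$d\mu=\rho^{-1}\cos s\,\sin^{n-1}\!s\,ds$ with the standard measure of
$S^1\times S^{n-1}$. The integrals over the latter factor cancel in the
quotient, and we are left with
\[
 \frac{\int_S|\D_\xi\Phi_m+\tau(s_0)\Phi_m|^2\rho^{-1}\,dv}
      {\int_S|\Phi_m|^2\rho^{-1}\,dv}
 =\frac{\int e^{2mU}\beta\,d\mu}{\int e^{2mU}u^2\,d\mu}.
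\]
On the support of $u$, the measures $e^{2mU}d\mu$, normalized to have mass
one, converge to the point mass at $s_0$, the unique maximum point of $U$.
The quotient therefore tends to $\beta(s_0)/u(s_0)^2=0$. Take
$\Phi=\Phi_m$ with $m$ large.
\end{proof}

\begin{proof}[Completion of the proofs of Theorems~\ref{thm:limit} and
\ref{thm:counter}]
Fix $s_0$, $\varepsilon$, and $\Phi$ as in
Proposition~\ref{prop:quasimode}. Apply Theorem~\ref{thm:limit}\,(i) to the
two continuous functions
\[
 (x,P)\longmapsto|\D_P\Phi+\tau(s_0)\Phi(x)|^2,\qquad
 (x,P)\longmapsto|\Phi(x)|^2 .
\]
By \eqref{eq:restriction}, for all large $\ell$ the restriction
$\psi=\Phi|_{M_{q,\ell}}$ satisfies
\[
 \norm{\D\psi+\tau(s_0)\psi}<\varepsilon\norm\psi .
\]
Since $\D$ is self-adjoint, it has an eigenvalue within $\varepsilon$ of
$-\tau(s_0)$. As $n$ is even, its spectrum coincides with
$\Spec(D_{M_{q,\ell}})$ and is symmetric about zero. Hence
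\[
 \dist\bigl(\pm\tau(s_0),\Spec(D_{M_{q,\ell}})\bigr)\longrightarrow0
 \qquad(\ell\to\infty).
\]
By \eqref{eq:tau}, the admissible values $\tau(s_0)$ are dense in
$[k/q,\,q+k-1]$. The distance functions are $1$-Lipschitz, so they
converge to zero uniformly on this interval and on its negative. This
proves Theorem~\ref{thm:limit}\,(ii).

For Theorem~\ref{thm:counter}, take $q=2j+1$. Choose $\ell$ so large that
the distance in (ii) is less than $1/j$ throughout the stated range, and
set $M_j=M_{q,\ell}$. Every $\lambda$ with $|\lambda|\le2j+1$ then lies
within $1/j+k/(2j+1)$ of $\Spec(D_{M_j})$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{Baer} C. B\"ar,
\emph{Extrinsic bounds for eigenvalues of the Dirac operator},
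Ann. Global Anal. Geom. \textbf{16} (1998), 573--596.

\bibitem{BK} J. Bernstein and D. Ketover,
\emph{Minimal equatorial fillings}, arXiv:2609.26701.

\bibitem{BW} G. E. Bredon and J. W. Wood,
\emph{Non-orientable surfaces in orientable $3$-manifolds},
Invent. Math. \textbf{7} (1969), 83--110.

\bibitem{Chen} R. Chen,
\emph{Yau's first eigenvalue conjecture for embedded minimal hypersurfaces
with constant scalar curvature}, arXiv:2611.26893.

\bibitem{CW} H. I. Choi and A. N. Wang,
\emph{A first eigenvalue estimate for minimal hypersurfaces},
J. Differential Geom. \textbf{18} (1983), 559--562.

\bibitem{Frankel} T. Frankel,
\emph{On the fundamental group of a compact minimal submanifold},
Ann. of Math. \textbf{83} (1966), 68--73.

\bibitem{GY} J. Q. Ge and X. Yang,
\emph{The first positive eigenvalue of the Dirac operator on isoparametric
hypersurfaces in the unit sphere}, arXiv preprint, November 2026.

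\bibitem{GHR} N. Ginoux, G. Habib, and S. Raulot,
\emph{A new upper bound for the Dirac operator on hypersurfaces},
Pacific J. Math. \textbf{278} (2015), 79--101.

\bibitem{Hasselmann} S. Hasselmann,
\emph{Spectral triples on Carnot manifolds}, arXiv:1404.5494.

\bibitem{HMZ} O. Hijazi, S. Montiel, and X. Zhang,
\emph{Dirac operator on embedded hypersurfaces},
Math. Res. Lett. \textbf{8} (2001), 195--208.

\bibitem{Ketover} D. Ketover,
\emph{Flipping Heegaard splittings and minimal surfaces}, arXiv:2211.03745.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn,
\emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem{PT} R. S. Palais and C.-L. Terng,
\emph{Critical Point Theory and Submanifold Geometry},
Lecture Notes in Math. 1353, Springer, 1988.

\bibitem{Simon} L. Simon,
\emph{Lectures on Geometric Measure Theory},
Proc. Centre Math. Anal. Austral. Nat. Univ. 3, Canberra, 1983.

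\bibitem{TY} Z. Z. Tang and W. J. Yan,
\emph{Isoparametric foliation and Yau conjecture on the first eigenvalue},
J. Differential Geom. \textbf{94} (2013), 521--540.

\bibitem{Terng} C.-L. Terng,
\emph{Isoparametric submanifolds and their Coxeter groups},
J. Differential Geom. \textbf{21} (1985), 79--107.

\bibitem{Yau} S.-T. Yau,
\emph{Problem section}, in: Seminar on Differential Geometry,
Ann. of Math. Stud. 102, Princeton University Press, 1982, 669--706.

\bibitem{Zhao} Y. Zhao,
\emph{A spinorial proof of the Lawson conjecture}, arXiv:2612.02841.

\end{thebibliography}
\end{document}
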